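\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\usepackage[letterpaper,twoside,outer=1.3in,vmargin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{LE}[theorem]{Lemma}
\newtheorem{PR}[theorem]{Proposition}
\newtheorem{CN}[theorem]{Conjecture}
\newtheorem{QU}[theorem]{Question}
\newtheorem{DE}[theorem]{Definition}
\newtheorem{RE}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\cuboid}{\mathrm{cuboid}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\vc}{\mathrm{vc}}

\title{Ideal clutters, common elements, and shattered sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abdi, Cornu\'ejols, Huynh and Lee conjectured that, for some $k$, no ideal clutter is $k$-wise intersecting. Equivalently, ideal clutters have bounded chromatic number. They proved this for binary clutters. For general ideal clutters on $n$ elements, a halving argument bounds the chromatic number by $O(\log n)$, and for the larger class of clean clutters halving is essentially optimal.

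We go beyond halving for all ideal clutters. For any weights on the elements, an ideal clutter of covering number at least two has $k$ members whose common elements carry at most a $\frac{1}{(k+1)!}$ fraction of the weight. It follows that the chromatic number $\chi$ of an ideal clutter satisfies $\chi!\leq n$, and that it is sublogarithmic in the maximum degree as well. We do not settle the conjecture.

We also disprove a conjecture of Abdi, Cornu\'ejols, Dadush and Dalirrooyfard, which predicts that a cube-ideal set of connectivity $\lambda$ in dimension $n$ has VC dimension at least $(1-\frac{2}{\lambda})n+1$. The VC dimension can be less than $\frac56 n$ for arbitrarily large $\lambda$.
\end{abstract}

\section{Introduction}

Let $V$ be a finite set of \emph{elements}. A \emph{clutter} $\cC$ over \emph{ground set} $V$ is a family of pairwise incomparable subsets of $V$, its \emph{members}. All our clutters have at least one member, and no member is empty. A \emph{cover} is a subset of $V$ meeting every member. The \emph{covering number} $\tau(\cC)$ is the least cardinality of a cover. The inclusion-wise minimal covers form a clutter $b(\cC)$, the \emph{blocker}, and $b(b(\cC))=\cC$. For $w\in\mathbb{R}^V$ and $R\subseteq V$ we write $w(R):=\sum_{v\in R}w_v$.

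The clutter $\cC$ is \emph{ideal} if the polyhedron $\{x\in\mathbb{R}^V_+ : x(C)\geq 1~~\forall C\in\cC\}$ is integral. By Linear Programming Duality, this is equivalent to the following property:
\begin{quote}
$(\star)$ if $c\in\mathbb{R}^V_+$, $t\geq 0$, and $c(B)\geq t$ for every cover $B$, then there exists $y\in\mathbb{R}^{\cC}_+$ such that $\sum_{C\in\cC} y_C=t$ and $\sum(y_C:v\in C\in\cC)\leq c_v$ for all $v\in V$.
\end{quote}
For $c={\bf 1}$, such a vector $y$ is a \emph{fractional packing of value $t$}. The blocker of an ideal clutter is ideal~\cite{Lehman}.

\begin{DE}[\cite{ACHL}]
A clutter is \emph{$k$-wise intersecting} if its covering number is at least two and any $k$ members, not necessarily distinct, have an element in common.
\end{DE}

For example, the four triangles of $K_4$ form an ideal $2$-wise intersecting clutter $Q_6$ on $6$ elements. The Petersen graph gives rise to an ideal $3$-wise intersecting clutter $T_{30}$ on $30$ elements~\cite{ACHL}. No ideal $4$-wise intersecting clutter is known.

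\begin{CN}[\cite{ACHL}]\label{kwise}
There is an integer $k$ for which no ideal clutter is $k$-wise intersecting.
\end{CN}

The authors of \cite{ACHL} expect $k=4$ to work. They prove this for binary clutters, by means of Jaeger's $8$-flow theorem~\cite{Jaeger} and Seymour's description of the matroids with the sums of circuits property~\cite{Seymour}. They also show that Conjecture~\ref{kwise} would follow from Seymour's conjecture that ideal clutters have quarter-integral optimal packings (see \cite{Schrijver}, \S79.3e).

A clutter is \emph{tangled} if its covering number is two and each element lies in a cover of cardinality two. It is \emph{clean} if none of its minors is a delta or the blocker of an extended odd hole; ideal clutters and binary clutters are clean. Abdi, Cornu\'ejols and Superdock~\cite{ACS} studied the geometry of clean tangled clutters. They closed with the conjecture, first made in~\cite{ACHL}, that every ideal tangled clutter embeds a projective geometry of bounded rank over $GF(2)$, and proved it when the \emph{setcore} (defined below) spans a simplex. This conjecture, too, would imply Conjecture~\ref{kwise}.

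For ideal clutters in general, the only bound we know of comes from halving. If there is a fractional packing of value two, then every set $R\subseteq V$ has at most half of its elements in some member. Hence a $k$-wise intersecting clutter with such a packing has at least $2^k$ elements. Clean clutters of covering number at least two have such a packing (see~\cite{ACS}), and for them the bound has the right order. Indeed, take the points of $GF(2)^k$ as members and its affine hyperplanes as elements. This clutter is binary and tangled, it has $2^{k+1}-2$ elements, and it is $k$-wise intersecting because any $k$ points lie on a hyperplane.

We show that idealness forces much more than this. Our results fall short of Conjecture~\ref{kwise}, which remains open, as do the two embedding conjectures of~\cite{ACS}.

\subsection{Members with few common elements}

Our first result has no dependence on the size of the ground set.

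\begin{theorem}[proved in \S\ref{sec:peel}]\label{main}
Let $\cC$ be an ideal clutter over ground set $V$ with covering number $\tau\geq 2$. Let $w\in\mathbb{R}^V_+$, and let $k\geq 1$ be an integer. Then there are members $C_1,\ldots,C_k$ such that
$$
w(C_1\cap\cdots\cap C_k)\;\leq\;\frac{w(V)}{\tau(\tau+1)\cdots(\tau+k-1)}\;\leq\;\frac{w(V)}{(k+1)!}.
$$
\end{theorem}

For $k=2$ the bound is attained by $Q_6$ with unit weights.

To state the consequences, we recall some notions from~\cite{ACS}. The \emph{cuboid} of a set $S\subseteq\{0,1\}^r$ is the clutter $\cuboid(S)$ on $2r$ elements whose members have incidence vectors $(p_1,1-p_1,\ldots,p_r,1-p_r)$, $p\in S$. Let $\cC$ be an ideal tangled clutter. Its \emph{rank} $r$ is the number of connected components of the graph whose edges are the minimum covers. Its \emph{core}, $\core(\cC)$, consists of the members that meet each minimum cover exactly once. The core arises, by duplicating elements, from the cuboid of a set $S\subseteq\{0,1\}^r$, called the \emph{setcore} of $\cC$.

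\begin{theorem}[proved in \S\ref{sec:apps}]\label{factorial}
Let $\cC$ be an ideal $k$-wise intersecting clutter over ground set $V$. Then the following statements hold:
\begin{enumerate}[(i)]
\item $|V|\geq (k+1)!$, and every member has at least $k!$ elements.
\item For every $u\in\mathbb{R}^V$ with positive entries, the weights $u(B)$, $B\in b(\cC)$, take at least $k$ distinct values.
\item If $\cC$ is tangled, then its rank is at least $\frac12 (k+1)!$.
\end{enumerate}
\end{theorem}

For instance, Conjecture~\ref{kwise} holds with $k=4$ for all clutters with fewer than $120$ elements, for all tangled clutters of rank less than $60$, and for all clutters whose minimal covers have at most three different cardinalities. A smallest ideal $3$-wise intersecting clutter has between $24$ and $30$ elements.

\subsection{The chromatic number of an ideal clutter}

Let $\cB$ be a clutter whose members have at least two elements. Its \emph{chromatic number} $\chi(\cB)$ is the least number of colours needed to colour the ground set so that no member is monochromatic. Conjecture~\ref{kwise} is equivalent to the existence of an absolute bound on the chromatic number of ideal clutters~\cite{ACHL}. The \emph{degree} of an element is the number of members containing it.

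\begin{theorem}[proved in \S\ref{sec:apps}]\label{colour}
Let $\cB$ be an ideal clutter on $n$ elements, of maximum degree $\Delta$, whose members have at least two elements. Then the following statements hold:
\begin{enumerate}[(i)]
\item $\chi(\cB)!\leq n$. In particular, $\chi(\cB)\leq(1+o(1))\frac{\ln n}{\ln\ln n}$ as $n\to\infty$.
\item If the members have $s$ different cardinalities, then $\chi(\cB)\leq s+1$.
\item $\chi(\cB)\leq (1+o(1))\frac{\ln \Delta}{\ln\ln \Delta}$ as $\Delta\to\infty$.
\end{enumerate}
\end{theorem}

Without idealness, the chromatic number can be as large as $\Delta+1$, as complete graphs show.

The proofs iterate a familiar consequence of Complementary Slackness: a member used in an optimal fractional packing meets each minimum cover exactly once. This fact underlies the notion of the core~\cite{ACHL,ACS}. It also gives the case $s=1$ of Theorem~\ref{colour}~(ii), which is known (see~\cite{DV}, Lemma~2.1), and it has been used to find perfect matchings that contain no $3$-edge-cut~\cite{KKN,KS}. Our observation is that the fact can be applied again inside the chosen member, and that each application makes the next one more efficient.

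\subsection{Shattered sets}

A set $S\subseteq\{0,1\}^n$ is \emph{cube-ideal} if $\conv(S)$ is described by the bounds ${\bf 0}\leq x\leq{\bf 1}$ together with inequalities of the form
\begin{equation}\label{gsc}
\sum_{i\in I}x_i+\sum_{j\in J}(1-x_j)\geq 1,\qquad I,J\subseteq[n],\quad I\cap J=\emptyset .
\end{equation}
This happens precisely when $\cuboid(S)$ is ideal~\cite{ACGL}. The \emph{connectivity} of $S$ is the least number of variables in an inequality (\ref{gsc}) that is valid for $S$. If $S$ is nonempty, cube-ideal, and of connectivity at least three, then the $n$ complementary pairs are the only minimum covers of $\cuboid(S)$. In that case $S$ is the setcore of an ideal tangled clutter, namely of its cuboid.

A set $I\subseteq[n]$ is \emph{shattered} by $S$ if $S$ projects onto all of $\{0,1\}^I$. The \emph{VC dimension} $\vc(S)$ is the largest cardinality of a shattered set. Shattered sets offer a natural route to Conjecture~\ref{kwise}: if $[n]$ is the union of $k$ shattered sets, then $\cuboid(S)$ has $2k$ members with no common element. Jaeger's proof of the $8$-flow theorem covers the coordinates in just this way, as the cycle space of a graph shatters the complement of every spanning tree. It was recently conjectured that all cube-ideal sets shatter as much as cycle spaces do.

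\begin{CN}[\cite{ACDD}]\label{vccon}
If $S\subseteq\{0,1\}^n$ is cube-ideal with connectivity $\lambda\geq 3$, then $\vc(S)\geq (1-\frac{2}{\lambda})n+1$.
\end{CN}

Let $H$ be the binary entropy function. It is proved in \cite{ACDD} that $\vc(S)\geq H^{-1}(1-H(1/\lambda))\cdot n$, and the bound $\vc(S)\geq(1-H(1/\lambda))n$ is proposed there as an intermediate step. As $\lambda$ grows, the proved coefficient tends to $\frac12$, while both conjectured coefficients tend to $1$. We show that both conjectured bounds fail.

\begin{theorem}[proved in \S\ref{sec:vc}]\label{vcmain}
Conjecture~\ref{vccon} is false. More precisely:
\begin{enumerate}[(i)]
\item There is a cube-ideal set $S\subseteq\{0,1\}^5$ with connectivity $4$ and VC dimension $3$.
\item For all integers $k\geq 100$ and $q\geq 1$, and for $n:=6kq$, there is a cube-ideal set $S\subseteq\{0,1\}^{n}$ with connectivity $5k$ and $\vc(S)<\frac56 n$.
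\end{enumerate}
\end{theorem}

\subsection{Outline of the paper}

Section~\ref{sec:peel} contains the key lemma and the proof of Theorem~\ref{main}. Theorems~\ref{factorial} and~\ref{colour} are derived in \S\ref{sec:apps}. Section~\ref{sec:vc}, which can be read on its own, proves Theorem~\ref{vcmain}. In \S\ref{sec:future} we explain where our method stops and pose two questions.

\section{Peeling off the small covers}\label{sec:peel}

In this section, we show that one member can do two jobs at once: it can shrink a given set of elements, and it can destroy all the cheapest covers inside that set. Theorem~\ref{main} then follows by induction.

\subsection{The key lemma}

\begin{LE}\label{key}
Let $\cC$ be an ideal clutter over ground set $V$ with $\tau(\cC)\geq 2$. Let $u,w\in\mathbb{R}^V_+$, $R\subseteq V$ and $t>0$, and suppose that $u(B)\geq t$ for every cover $B\subseteq R$. Then there is a member $C$ such that
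\begin{enumerate}[(a)]
\item $w(C\cap R)\leq \frac1t\sum_{v\in R}u_vw_v$, and
\item $u(B)>t$ for every cover $B\subseteq C\cap R$.
\end{enumerate}
\end{LE}

\begin{proof}
Put $c_v:=u_v$ for $v\in R$ and $c_v:=t$ for $v\in V-R$. Every cover $B$ satisfies $c(B)\geq t$: either $B\subseteq R$ and the hypothesis applies, or $B$ has an element outside $R$. Let $y$ be given by $(\star)$. Then
$$
\sum_{C\in\cC}y_C\,w(C\cap R)=\sum_{v\in R}w_v\sum(y_C:v\in C\in\cC)\leq\sum_{v\in R}u_vw_v .
$$
Since the entries of $y$ sum to $t$, some member $C$ with $y_C>0$ satisfies (a).

To prove (b) for this member, let $B\subseteq C\cap R$ be a cover, so that $|C\cap B|=|B|\geq 2$. Every other member meets $B$ at least once, and therefore
$$
u(B)=c(B)\;\geq\;\sum_{C'\in\cC}y_{C'}\,|C'\cap B|\;\geq\; t+y_C\;>\;t,
$$
as required.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The applications need the following more precise statement.

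\begin{PR}\label{iterate}
Let $\cC$ be an ideal clutter over ground set $V$ with $\tau(\cC)\geq 2$. Let $w\in\mathbb{R}^V_+$ and $R_0\subseteq V$, and let $t\geq 2$ be an integer such that every cover contained in $R_0$ has at least $t$ elements. Then there is a sequence of members $C_1,C_2,\ldots$ such that for each $j\geq 0$, the set $R_j:=R_0\cap C_1\cap\cdots\cap C_j$ has the following properties:
\begin{enumerate}[(i)]
\item every cover contained in $R_j$ has at least $t+j$ elements,
\item $t(t+1)\cdots(t+j-1)\cdot w(R_j)\leq w(R_0)$.
\end{enumerate}
\end{PR}

\begin{proof}
Both properties hold for $j=0$, the product in (ii) being empty. Suppose they hold for some $j\geq 0$. By (i), we may apply Lemma~\ref{key} with $u={\bf 1}$, with $R=R_j$, and with $t+j$ in place of $t$. Let $C_{j+1}$ be the resulting member. By (a), $w(R_{j+1})\leq w(R_j)/(t+j)$. By (b), every cover contained in $R_{j+1}$ has more than $t+j$ elements. Thus (i) and (ii) hold for $j+1$.
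\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{iterate} with $R_0=V$ and $t=\tau$, and take $j=k$ in (ii). As $\tau\geq 2$, we have $\tau(\tau+1)\cdots(\tau+k-1)\geq (k+1)!$.
\end{proof}

\section{Applications}\label{sec:apps}

In this section, we prove Theorem~\ref{factorial} and then translate it into the language of colourings.

\subsection{Proof of Theorem~\ref{factorial}}

Part (iii) relies on the following result.

\begin{theorem}[\cite{ACHL}; see also \cite{ACS}]\label{idealcore}
Let $\cC$ be an ideal tangled clutter of rank $r$. Then $\core(\cC)$ is an ideal tangled clutter, and it is obtained from the cuboid of a subset of $\{0,1\}^r$ by duplicating elements.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{factorial}]
{\bf (i)} By Theorem~\ref{main} with $w={\bf 1}$, some $k$ members have at most $|V|/(k+1)!$ common elements. They have at least one, so $|V|\geq(k+1)!$.

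Now let $C_0$ be a member, and apply Proposition~\ref{iterate} with $R_0=C_0$, $t=2$ and $w={\bf 1}$. The set $R_{k-1}$ is an intersection of $k$ members, so it is nonempty. Hence $|C_0|\geq k!\,|R_{k-1}|\geq k!$.

{\bf (ii)} The set $V$ is a cover, and so is any intersection of at most $k-1$ members. We define covers $R_0,\ldots,R_{k-1}$ recursively, starting from $R_0:=V$, and we let $t_j>0$ be the least $u$-weight of a cover contained in $R_j$. For $j\leq k-2$, apply Lemma~\ref{key} to $R_j$ and $t_j$, with $w={\bf 0}$, to obtain a member $C_{j+1}$. Put $R_{j+1}:=R_j\cap C_{j+1}$. This set is an intersection of $j+1\leq k-1$ members, so it is a cover, and (b) gives $t_{j+1}>t_j$. Since $u$ is positive, each $t_j$ is the weight of a minimal cover. So $t_0<\cdots<t_{k-1}$ are $k$ distinct values of the required kind.

{\bf (iii)} Let $r$ be the rank. By Theorem~\ref{idealcore}, $\core(\cC)$ is ideal and has covering number two. Being a subfamily of $\cC$, it is $k$-wise intersecting. Its ground set splits into $2r$ classes, one for each element of the cuboid, and each of its members is a union of classes. Let $w$ give weight $1$ to one element of each class and weight $0$ to all other elements. Any $k$ members of the core share a whole class, so their intersection has weight at least $1$. Theorem~\ref{main}, applied to the core, yields $2r=w(V)\geq(k+1)!$.
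\end{proof}

\subsection{Proof of Theorem~\ref{colour}}

We use the symmetric Lov\'asz Local Lemma (see~\cite{AS}). It says that if each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D$ of the others, and if $e\,p\,(D+1)\leq 1$, then with positive probability none of the events occurs.

\begin{proof}[Proof of Theorem~\ref{colour}]
Let $V$ be the ground set, and put $\cC:=b(\cB)$. Then $\cC$ is ideal, its minimal covers are the members of $\cB$, and $\tau(\cC)\geq 2$. For each $C\in\cC$, the set $V-C$ contains no member of $\cB$, so it can serve as a colour class.

{\bf (i) and (ii)} Let $k:=\chi(\cB)-1\geq 1$. If some $k$ members of $\cC$ had no common element, then their complements would cover $V$ and yield a colouring with $k$ colours. So $\cC$ is $k$-wise intersecting. By Theorem~\ref{factorial}~(i), $n\geq(k+1)!=\chi(\cB)!$, and the asymptotic bound follows from Stirling's formula. By Theorem~\ref{factorial}~(ii) with $u={\bf 1}$, we have $s\geq k=\chi(\cB)-1$.

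{\bf (iii)} We first prove that for all integers $j\geq 0$ and $m\geq 2$,
\begin{equation}\label{lll}
e\,(j+2)\,\Delta\leq m^{j+1}\quad\Longrightarrow\quad \chi(\cB)\leq j+m .
\end{equation}
Apply Proposition~\ref{iterate} to $\cC$ with $R_0=V$, $t=2$ and $w={\bf 1}$. For each $i\in[j]$, give the $i$\textsuperscript{th} colour to $R_{i-1}-R_i\subseteq V-C_i$. None of these $j$ classes contains a member of $\cB$.

It remains to colour $R_j$. Every $B\in\cB$ with $B\subseteq R_j$ has at least $j+2$ elements; fix a subset $B'\subseteq B$ with exactly $j+2$. Colour the elements of $R_j$ independently and uniformly with $m$ new colours. The event that $B'$ is monochromatic has probability $m^{-(j+1)}$, and it is mutually independent of all but at most $(j+2)(\Delta-1)$ of the other such events. By the Local Lemma, some colouring avoids all these events. This proves (\ref{lll}).

Now let $\Delta$ be large, and put
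$$
L:=\ln\Delta,\qquad m:=\left\lceil \frac{L}{(\ln L)^2}\right\rceil,\qquad j:=\left\lceil\frac{L+2\ln L}{\ln m}\right\rceil .
$$
Then $m^{j}\geq L^2\Delta\geq e(j+2)\Delta$, so (\ref{lll}) applies. Since $\ln m=(1-o(1))\ln L$, we get $j+m=(1+o(1))L/\ln L$, as required.
\end{proof}

\section{Cube-ideal sets with no large shattered set}\label{sec:vc}

In this section, we describe a simple supply of cube-ideal sets whose shattered sets can be read off, and we use it to prove Theorem~\ref{vcmain}.

\subsection{Removing distant subcubes}

Given a nonempty set $I\subseteq[n]$ and $a\in\{0,1\}^I$, let
$$
K(I,a):=\{x\in\{0,1\}^n: x_i=a_i~~\forall i\in I\}
$$
be the subcube that \emph{fixes} $I$ to $a$. An inequality (\ref{gsc}) is valid for $S$ exactly when the subcube on which its left-hand side vanishes is disjoint from $S$. This gives:

\begin{RE}\label{subcubes}
The connectivity of $S$ is the least number of coordinates fixed by a subcube disjoint from $S$. A nonempty set $I$ is shattered by $S$ if, and only if, no subcube $K(I,a)$ is disjoint from $S$.
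\end{RE}

Call $K(I,a)$ and $K(I',a')$ \emph{distant} if $a$ and $a'$ disagree on at least two coordinates of $I\cap I'$. The cube-idealness statement below is in the spirit of the sufficient conditions in~\cite{CL,ACL}, and we do not claim it as new.

\begin{LE}\label{distant}
Let $K_j=K(I_j,a^j)$, $j\in[m]$, be pairwise distant subcubes of $\{0,1\}^n$, where $m\geq 1$. Let $S:=\{0,1\}^n-(K_1\cup\cdots\cup K_m)$. Then the following statements hold:
\begin{enumerate}[(i)]
\item $S$ is cube-ideal.
\item The connectivity of $S$ is $\min_j|I_j|$, and a set is shattered by $S$ if, and only if, it contains none of $I_1,\ldots,I_m$.
\end{enumerate}
\end{LE}

\begin{proof}
{\bf (i)} For $x\in[0,1]^n$, put $f_j(x):=\sum_{i\in I_j}|x_i-a^j_i|$. On $[0,1]^n$, the condition $f_j(x)\geq 1$ is an inequality of the form (\ref{gsc}). Let
$$
P:=\{x\in[0,1]^n:f_j(x)\geq 1~~\forall j\in[m]\}.
$$
The integral points of $P$ are the points of $S$, so it suffices to show that every vertex $z$ of $P$ is integral. If $f_j(z)>1$ for all $j$, then $z$ is a vertex of $[0,1]^n$, and we are done.

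Suppose then that $f_j(z)=1$ for some $j$. For $\ell\neq j$, each coordinate on which $a^j$ and $a^\ell$ disagree contributes exactly $1$ to $f_j+f_\ell$. Hence $f_j+f_\ell\geq 2$ throughout $[0,1]^n$. Consequently, the whole polytope
$$
F:=\{x\in[0,1]^n:f_j(x)=1\}
$$
lies in $P$, and it is a face of $P$ containing $z$. Up to complementing coordinates, $F$ is the product of a standard simplex and a hypercube. So its vertices, $z$ among them, are integral.

{\bf (ii)} Distant subcubes are disjoint, and no edge of the hypercube graph joins them. Every subcube induces a connected subgraph of the hypercube graph. Therefore, a subcube disjoint from $S$ lies inside a single $K_j$, and so it fixes every coordinate in $I_j$. Conversely, if $I\supseteq I_j$, then some subcube $K(I,a)$ lies inside $K_j$. The claim now follows from Remark~\ref{subcubes}.
\end{proof}

\subsection{Proof of Theorem~\ref{vcmain}}

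\begin{proof}[Proof of Theorem~\ref{vcmain}]
{\bf (i)} Consider the five subcubes of $\{0,1\}^5$ given by the rows below, where $*$ marks the free coordinate:
$$
\begin{pmatrix}
*&1&0&0&1\\
1&*&1&0&0\\
0&1&*&1&0\\
0&0&1&*&1\\
1&0&0&1&*
\end{pmatrix}.
$$
The first row disagrees with the second in columns $3,5$, and with the third in columns $4,5$. By cyclic symmetry, the five subcubes are pairwise distant. Their fixed sets are all the $4$-element sets of coordinates. By Lemma~\ref{distant}, the remaining $22$ points form a cube-ideal set with connectivity $4$ and VC dimension $3$. Conjecture~\ref{vccon} predicts a VC dimension of at least $\frac72$.

{\bf (ii)} We start with $q=1$. Let $I_1,\ldots,I_m$ be all the $5k$-element subsets of $[6k]$. By the Binomial Theorem, $\binom{6k}{k}\left(\frac16\right)^k\left(\frac56\right)^{5k}\leq 1$, so
$$
m=\binom{6k}{k}\leq\left(\frac{6^6}{5^5}\right)^k<15^k .
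$$
We choose $a^1,\ldots,a^m$ one at a time so that the subcubes $K(I_j,a^j)$ are pairwise distant. Suppose $a^1,\ldots,a^{j-1}$ have been chosen, and pick $a^j\in\{0,1\}^{I_j}$ uniformly at random. Fix $\ell<j$, and let $h:=|I_j\cap I_\ell|\geq 4k$. The probability that $a^j$ and $a^\ell$ disagree on at most one common coordinate is
$$
(h+1)2^{-h}\leq(4k+1)\,16^{-k}.
$$
Thus the probability that this happens for some $\ell<j$ is less than $(4k+1)\left(\frac{15}{16}\right)^k$. This quantity is decreasing for $k\geq 100$. At $k=100$ it is less than $\frac{401}{512}$, because $\left(\frac{16}{15}\right)^{11}>2$. So a suitable $a^j$ exists.

By Lemma~\ref{distant}, removing these subcubes leaves a cube-ideal set $S_0\subseteq\{0,1\}^{6k}$ with connectivity $5k$ and VC dimension $5k-1$.

For general $q$, let $S$ be the Cartesian product of $q$ copies of $S_0$. Its convex hull is the product of $q$ copies of $\conv(S_0)$, so $S$ is cube-ideal. A subcube is disjoint from $S$ exactly when one of its $q$ factors is disjoint from $S_0$. By Remark~\ref{subcubes}, $S$ has connectivity $5k$, and $\vc(S)=q(5k-1)<\frac56n$.
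\end{proof}

Since $1-H(1/\lambda)>\frac56$ for all $\lambda\geq 500$, the sets in (ii) also violate the intermediate bound proposed in~\cite{ACDD}.

\section{Future directions for research}\label{sec:future}

Proposition~\ref{iterate} shows that boundedly many members suffice to make all the surviving covers larger than any prescribed constant. Conjecture~\ref{kwise} would follow if an ideal clutter with large enough covering number had to contain two disjoint members. A standard substitution shows that this is not so.

Given clutters $\cC$ and $\cD$, replace each element $v$ of $\cC$ by its own copy $\cD_v$ of $\cD$. A member of the new clutter is formed by choosing $C\in\cC$ and then one member of $\cD_v$ for each $v\in C$. Covering numbers multiply under this operation, and being $k$-wise intersecting is preserved. Idealness is preserved as well: apply $(\star)$ in each $\cD_v$, use the optimal values as capacities for $\cC$, and apply $(\star)$ once more. Repeated substitution of $T_{30}$ into itself therefore gives ideal $3$-wise intersecting clutters with arbitrarily large covering number. So Conjecture~\ref{kwise} cannot be finished in that way.

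It may still be possible to speed the peeling up.

\begin{QU}\label{double}
Is there a constant $c$ with the following property? If $\cC$ is ideal, $\tau(\cC)\geq 2$, and every cover contained in $R$ has at least $t$ elements, then there are members $C_1,\ldots,C_c$ such that every cover contained in $R\cap C_1\cap\cdots\cap C_c$ has at least $2t$ elements.
\end{QU}

Conjecture~\ref{kwise} implies a positive answer. In the other direction, a positive answer together with Lemma~\ref{key}~(a) would improve the bound in Theorem~\ref{colour}~(i) to $O(\sqrt{\log n})$.

Finally, let $\gamma(\lambda)$ be the infimum of $\vc(S)/n$ over all $n$ and all cube-ideal sets $S\subseteq\{0,1\}^n$ of connectivity at least $\lambda$. This function is nondecreasing. By \cite{ACDD} and Theorem~\ref{vcmain}, its limit lies between $\frac12$ and $\frac56$.

\begin{QU}
What is $\lim_{\lambda\to\infty}\gamma(\lambda)$?
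\end{QU}

{\small
\begin{thebibliography}{99}

\bibitem{ACDD} A.~Abdi, G.~Cornu\'ejols, D.~Dadush, and M.~Dalirrooyfard. Lower bounds for cube-ideal set-systems. arXiv:2505.14497, 2025.

\bibitem{ACGL} A.~Abdi, G.~Cornu\'ejols, N.~Guri\v{c}anov\'a, and D.~Lee. Cuboids, a class of clutters. \emph{J. Combin. Theory Ser. B}, 142, 2020.

\bibitem{ACHL} A.~Abdi, G.~Cornu\'ejols, T.~Huynh, and D.~Lee. Idealness of $k$-wise intersecting families. \emph{Math. Program.}, 192, 2022. arXiv:1912.00614.

\bibitem{ACL} A.~Abdi, G.~Cornu\'ejols, and D.~Lee. Resistant sets in the unit hypercube. \emph{Math. Oper. Res.}, 46, 2021.

\bibitem{ACS} A.~Abdi, G.~Cornu\'ejols, and M.~Superdock. Clean tangled clutters, simplices, and projective geometries. arXiv:1908.10629, 2019.

\bibitem{AS} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, 4th edition, 2016.

\bibitem{CL} G.~Cornu\'ejols and D.~Lee. On some polytopes contained in the 0,1 hypercube that have a small Chv\'atal rank. \emph{Math. Program.}, 172, 2018.

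\bibitem{DV} L.~A. Dupont and R.~H. Villarreal. Algebraic and combinatorial properties of ideals and algebras of uniform clutters of TDI systems. arXiv:0801.1478, 2008.

\bibitem{Jaeger} F.~Jaeger. Flows and generalized coloring theorems in graphs. \emph{J. Combin. Theory Ser. B}, 26, 1979.

\bibitem{KKN} T.~Kaiser, D.~Kr\'al', and S.~Norine. Unions of perfect matchings in cubic graphs. In \emph{Topics in Discrete Mathematics}. Springer, 2006.

\bibitem{KS} T.~Kaiser and R.~\v{S}krekovski. Cycles intersecting edge-cuts of prescribed sizes. \emph{SIAM J. Discrete Math.}, 22, 2008.

\bibitem{Lehman} A.~Lehman. On the width-length inequality. \emph{Math. Program.}, 17, 1979.

\bibitem{Schrijver} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{Seymour} P.~D. Seymour. Matroids and multicommodity flows. \emph{European J. Combin.}, 2, 1981.

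\end{thebibliography}
}

\end{document}
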